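# An elementary proof of the Eichinger–Lukić–Woracek theorem on universality limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger, Lukić and Woracek proved that Christoffel–Darboux kernels have a nontrivial, regularly varying scaling limit at a point if and only if the spectral measure has a unique tangent measure there which is not a point mass. They also identified all the limits. We give a short proof of this theorem in its full generality, using only classical function theory. Weyl's disc inequality gives compactness, and Liouville's theorem gives a differential equation for the limit. No de Branges spaces, inverse spectral theory or indefinite inner products are needed.

## 1. Introduction

### 1.1. The theorem

We write $y=\operatorname{Im}z$ and $\overline{\mathbb C_+}=\mathbb C_+\cup\mathbb R\cup\{\infty\}$. Convergence of analytic functions and kernels is locally uniform. Convergence of measures is vague, that is, against $C_c(\mathbb R)$. An entire function is *real* if it is real on $\mathbb R$.

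A *Herglotz function* is an analytic map $q:\mathbb C_+\to\mathbb C_+\cup\mathbb R$, extended to $\mathbb C_-$ by reflection. Its *measure* $\mu$ is defined by the representation
$$q(z)=c+\gamma z+\int\Big(\frac1{x-z}-\frac x{1+x^2}\Big)d\mu(x),\qquad c\in\mathbb R,\quad \gamma\ge0,\quad \int\frac{d\mu}{1+x^2}<\infty. \tag{1}$$

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A matrix $W=\left(\begin{smallmatrix}D&-C\\-B&A\end{smallmatrix}\right)$ of real entire functions with $\det W=1$ is *$J$-inner* if $(W(z)JW(w)^*-J)/(z-\bar w)$ is a positive kernel. The $(2,2)$ entry of this kernel is
$$K(z,w)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{z-\bar w}. \tag{2}$$
For $z\in\mathbb C_+$, the *Weyl disc* is $\Delta_W(z)=W(z)\star\overline{\mathbb C_+}$, where $\star$ is the Möbius action.

A family $W(t,\cdot)$, $a\le t<b$, of $J$-inner matrices is *$J$-decreasing* if $W(t_1,\cdot)^{-1}W(t_2,\cdot)$ is $J$-inner for $t_1<t_2$. It is in the *limit point case* if for each $z\in\mathbb C_+$ the Weyl discs shrink to a point $q(z)$ as $t\to b$. If $q\not\equiv\infty$, then $q$ is a Herglotz function.

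A measurable $g:(0,\infty)\to(0,\infty)$ is *regularly varying of index $\beta$* if $g(sr)/g(r)\to s^\beta$ as $r\to\infty$, for all $s>0$. If $\beta>0$, then $g\to\infty$, and $g$ has an *asymptotic inverse* $h$, meaning that $g(h(r))\sim h(g(r))\sim r$. This $h$ is regularly varying of index $1/\beta$ and can be taken nondecreasing [BGT, §1.5].

A *tangent measure* of $\mu$ at $\xi$ is a nonzero, locally finite limit of $c_n\mu(\xi+\cdot/r_n)$ with $c_n>0$ and $r_n\to\infty$. It is *unique* if all tangent measures are multiples of it.

Let $\beta>0$ and $\sigma=(\sigma_-,\sigma_+)\in[0,\infty)^2\setminus\{(0,0)\}$. Let $\nu_{\sigma,\beta}$ be the measure with density $\beta\sigma_\pm|x|^{\beta-1}$ on $\pm x>0$. Define a function $\Phi$ as follows, where $M={}_1F_1$.

* If $\sigma_-\sigma_+>0$, then $\Phi(z)=e^{i\kappa z}M(\alpha+1,\beta+1,-2i\kappa z)$, where
$$\alpha=\frac{\beta-1}2+\frac i{2\pi}\log\frac{\sigma_-}{\sigma_+},\qquad \kappa=\frac12\Big(\frac{2\pi\Gamma(\beta+1)^2\sqrt{\sigma_+\sigma_-}}{|\Gamma(\alpha+1)|^2}\Big)^{1/\beta}. \tag{3}$$
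* If $\sigma_\mp=0$, then $\Phi(z)={}_0F_1(\beta+1,-\lambda z)$, where
$$\lambda=\pm\big(\sigma_\pm\Gamma(\beta+1)^2\big)^{1/\beta}. \tag{4}$$

Let $K_{\sigma,\beta}$ be the kernel (2) with $B=z\Phi$ and $A=\Phi+z\Phi'/\beta$. Comparing power series shows that, in the two cases,
$$A=\tfrac12e^{i\kappa z}\big[M(\alpha,\beta,-2i\kappa z)+M(\alpha+1,\beta,-2i\kappa z)\big]\qquad\text{and}\qquad A={}_0F_1(\beta,-\lambda z).$$
So these are exactly the kernels of [ELW, Definition 1.5].

**Theorem A** ([ELW, Theorem 1.11]). *Let $W(t,\cdot)$, $a\le t<b$, be a continuous $J$-decreasing family in the limit point case, with $q\not\equiv\infty$. Let $K(t,\cdot,\cdot)$ be its kernels and $\mu$ the measure of $q$. Fix $\xi\in\mathbb R$ and put $k(t)=K(t,\xi,\xi)$. The following are equivalent.*

*(i) For some regularly varying $g$ of index $\beta>0$ and some $\sigma\in[0,\infty)^2\setminus\{(0,0)\}$,*
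$$g(r)\,\mu\big((\xi-\tfrac1r,\xi)\big)\to\sigma_-,\qquad g(r)\,\mu\big([\xi,\xi+\tfrac1r)\big)\to\sigma_+\qquad(r\to\infty).$$

*(ii) $\mu$ has a unique tangent measure at $\xi$, and it is not a multiple of $\delta_0$.*

*(iii) For some regularly varying $h$ of index $\rho>0$ and some $K_\infty\not\equiv1$,*
$$\frac1{k(t)}K\Big(t,\xi+\frac z{h(k(t))},\xi+\frac w{h(k(t))}\Big)\to K_\infty(z,w)\qquad(t\to b).$$

*If (i) holds with $g$, then (iii) holds with any asymptotic inverse $h$ of $g$, and conversely. For such a pair, $\rho=1/\beta$ and $K_\infty=K_{\sigma,\beta}$.*

We follow two conventions on which the proof in [ELW] also relies.

* The function $h$ is bounded on compact subsets of $(0,\infty)$, as in [ELW, Definition 6.1].
* "Limit point" has the standard meaning given above, so that $W(t,z)\star\tau\to q(z)$ uniformly in $\tau$. Convergence for each fixed $\tau$ would not suffice. The family $e^{-tzJ}\left(\begin{smallmatrix}1&t/(1-t)\\0&1\end{smallmatrix}\right)$, $0\le t<1$, has that weaker property with $q=-\cot z$, and at $\xi=0$ it satisfies (iii) but not (i).

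### 1.2. Previous work

Lubinsky [Lu1, Lu2] introduced methods that give bulk universality for broad classes of measures. Eichinger, Lukić and Simanek [ELS] found the first completely local sufficient condition, using de Branges' inverse spectral theorem. Theorem A is due to Eichinger, Lukić and Woracek [ELW]. From it they deduce their results for orthogonal polynomials on the line and on the circle, and for Schrödinger operators. The later paper [EKLY] treats limit cycles of kernels for local exponents in $(0,2)$, again through de Branges' theory.

To my knowledge, the proof in [ELW] is the only previous proof of Theorem A. It uses:

* de Branges' theory [dB], including the ordering theorem and the inverse spectral theorem;
* a theory of convergence for chains of de Branges spaces, developed in [ELW] itself;
* generalized Nevanlinna functions and the indefinite canonical systems of Kaltenbäck–Woracek and Langer–Woracek, because $\nu_{\sigma,\beta}$ is not the measure of a Herglotz function when $\beta\ge2$;
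* the classification of homogeneous de Branges spaces and their measures [EW];
* Karamata's integral theorems, and a lemma of Mattila [Ma] on tangent measures.

### 1.3. What is new

The contribution of this paper is a proof of Theorem A that uses none of these tools and treats all $\beta>0$ at once.

Call $(W,q)$ a *Weyl pair* if $W$ is $J$-inner with $K\not\equiv0$, and $q$ is a Herglotz function with $q(z)\in\Delta_W(z)$ for all $z\in\mathbb C_+$. The implication (i)⇒(iii) follows from a statement in which no chain appears.

**Theorem B.** *Let $(W_n,q_n)$ be Weyl pairs with kernels $K_n$ and measures $\mu_n$. Suppose that $K_n(0,0)=1$, that $\mu_n\to\nu_{\sigma,\beta}$, and that there are $c,p$ with $\mu_n((-R,R))\le cR^p$ for all $n$ and all $R\ge1$. Then $K_n\to K_{\sigma,\beta}$.*

Both directions of Theorem A come from one function: the difference $f$ between $q$ and the Herglotz function of the Gauss-type quadrature with a node at $\xi$. Weyl's inequality bounds $f$ from above. The quadrature has an atom at $\xi$ and the tangent measure does not, so $f$ cannot tend to zero under rescaling. This gives compactness. Homogeneity of the tangent measure then yields a differential equation for any limit. For the converse, the same inequality shows that the quadrature measures, which are determined by the kernels, approximate $\mu$.

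Several ideas are borrowed. Identifying subsequential limits of a normal family is Lubinsky's strategy [Lu2]. Rescaling of Weyl functions is taken from [ELS, ELW], and regularized Cauchy transforms also appear in [ELW]. Passing from a first-order equation for a Cauchy transform to a second-order equation is Laguerre's classical method for orthogonal polynomials. I do not reprove the general correspondence between measures and chains in [ELW], which is of independent interest.

## 2. Preliminaries

### 2.1. Classical facts

We use Stieltjes inversion and the following standard properties of a Herglotz function $F$ with linear coefficient $\gamma$ and measure $\omega$.

* **(H1)** $|F(z)|\le3|F(i)|(1+|z|^2)/|y|$ and $|F'(z)|\le|F(z)|/|y|$.
* **(H2)** $F(iy)/(iy)\to\gamma$ and $F'(iy)\to\gamma$ as $y\to\infty$.
* **(H3)** $\operatorname{Im}F(z)\ge\omega(\{0\})\,y/|z|^2$ on $\mathbb C_+$, and $-iyF(iy)\to\omega(\{0\})$ as $y\downarrow0$.
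* **(H4)** If $|F|\le1/y$ on $\mathbb C_+$, then $\omega(\mathbb R)\le1$ and $F(z)=\int d\omega(x)/(x-z)$.
* **(H5)** If $F\not\equiv0$, then $-1/F$ is Herglotz.

We also use **Krein's theorem** [Le, Lecture 16]: an entire function that is a quotient of bounded analytic functions in $\mathbb C_+$ and in $\mathbb C_-$ has exponential type. Beyond basic complex analysis, the only further input is the leading asymptotics of Kummer and Bessel functions, stated where they are needed.

Call an analytic function on $\mathbb C\setminus\mathbb R$ *tempered* if its modulus is at most $c(1+|z|)^l|y|^{-j}$ for some $c$ and some integers $j,l\ge0$. Sums and products of tempered functions are tempered. By (H1), Herglotz functions and their derivatives are tempered.

**Lemma 1.** *A tempered entire function is a polynomial. If $E_n$ are entire and $yE_n(z)$ is uniformly bounded on each bounded set, then so is $E_n$.*

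*Proof.* On $|z|=R$ we have $|R^2-z^2|=2R|y|$. For entire $E$, the maximum principle applied to $(R^2-z^2)^jE$ gives
$$\max_{|z|\le R/2}|E|\le\Big(\frac8{3R}\Big)^j\max_{|z|=R}|y^jE|.$$
Both claims follow, the first by Liouville's theorem. ∎

### 2.2. Weyl pairs

Let $W$ be $J$-inner and $z\in\mathbb C_+$. Suppose that $\tau$ and $\zeta=W(z)\star\tau$ are finite. Then $(1,-\zeta)W(z)=c\,(1,-\tau)$ for some $c$. Testing the positive kernel at $w=z$ on the row vector $(1,-\zeta)$ gives $\operatorname{Im}\zeta\ge|c|^2\operatorname{Im}\tau$. Hence $\Delta_W(z)\subset\overline{\mathbb C_+}$.

It follows that if $T$ is also $J$-inner, then $\Delta_{WT}(z)\subset\Delta_W(z)$. Moreover, the kernel of $WT$ minus the kernel of $W$ is positive, since it equals
$$v(z)\,\frac{T(z)JT(w)^*-J}{z-\bar w}\,v(w)^*,\qquad v=(-B,A).$$
So in a $J$-decreasing family *the discs are nested and the kernels increase*.

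Now let $(W,q)$ be a Weyl pair with measure $\mu$. Multiplying $W$ on the right by a matrix in $SL(2,\mathbb R)$ changes neither $K$ nor the discs. So we always normalize
$$A(0)=D(0)=1,\qquad B(0)=0.$$
Since $K\not\equiv0$, we have $B\not\equiv0$. Put $m=-A/B$. By (2),
$$yK(z,z)=|B(z)|^2\operatorname{Im}m(z). \tag{5}$$
Thus $\operatorname{Im}m\ge0$ on $\mathbb C_+$. So $m$ is Herglotz, and its poles are real and simple with negative residues. As $A$ and $B$ have no common zero, every zero $x$ of $B$ is real and simple, and $K(x,x)=A(x)B'(x)>0$. In particular $k:=K(0,0)>0$, and the measure of $m$ has mass $1/k$ at $0$.

Right multiplication by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ replaces $m$ by $m+s$, so we also normalize $\operatorname{Re}m(i)=0$. Define
$$\phi(z)=\frac{K(z,0)}k=\frac{B(z)}{kz},\qquad \tilde q=W\star\infty=-\frac DB,\qquad f=q-\tilde q,\qquad G=B^2f.$$
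The function $\tilde q$ is Herglotz. Since $AD=1$ at the zeros of $B$, its measure is the *quadrature measure*
$$\tilde\mu=\sum_{B(x)=0}\frac{\delta_x}{K(x,x)}. \tag{6}$$

**Lemma 2.** *For a Weyl pair and $z\in\mathbb C_+$ the following hold.*

*(a) The disc $\Delta_W(z)$ has diameter $1/(yK(z,z))$.*

*(b) $|G|^2\operatorname{Im}m\le\operatorname{Im}G$. Consequently $G$ is Herglotz, and*
$$|G|\le\frac1{\operatorname{Im}m}\le\frac{k|z|^2}y,\qquad |f|\le\frac1{ky|\phi|^2}.$$

*(c) $|\phi(x+iy)|$ is nondecreasing in $|y|$, and $-\phi'/\phi$ is Herglotz. In particular $|\phi(iy)|\ge1$ and $|f(iy)|\le1/(ky)$.*

*(d) If $k=1$, then $\int\phi^2d\mu\le1$ and*
$$\int\frac{\phi(x)^2\,d\mu(x)}{x-z}=\phi(z)^2f(z)-\frac1z.$$

*Proof.* Since $\det W=1$,
$$W\star\tau-\tilde q=-\frac1{B^2(m+\tau)}.$$
As $\tau$ ranges over $\overline{\mathbb C_+}$, the number $u=-1/(m+\tau)$ ranges over the disc $|u|^2\operatorname{Im}m\le\operatorname{Im}u$, which has diameter $1/\operatorname{Im}m$. Together with (5) and (H3), this gives (a) and (b).

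(c) We have $B^{-2}=-m\,(W\star0-W\star\infty)$. Herglotz functions are quotients of bounded analytic functions in each half-plane, so $B^2$ is such a quotient too. By Krein's theorem, $\phi$ has exponential type. Hadamard's theorem gives
$$\phi(z)=e^{cz}\prod_j(1-z/x_j)e^{z/x_j}$$
with $c$ and all $x_j$ real. The modulus of each factor is nondecreasing in $|y|$. Finally, $\operatorname{Im}(-\phi'/\phi)=\partial_y\log|\phi|$.

(d) Put $F=\phi^2f-1/z$, so that $G=z+z^2F$. A direct computation and (b) give
$$|z|^2\big(\operatorname{Im}F-y|F|^2\big)=\operatorname{Im}G-\frac y{|z|^2}|G|^2\ge0.$$
So $F$ is Herglotz and $|F|\le1/y$. Also $F-\phi^2q=(D\phi-1)/z$ is real entire. By Stieltjes inversion the measure of $F$ is $\phi^2\mu$. Now apply (H4). ∎

## 3. Proof of Theorem B

Write $\nu=\nu_{\sigma,\beta}$. The hypotheses pass to subsequences, so it suffices to show that some subsequence of $K_n$ converges to $K_{\sigma,\beta}$.

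### Step 1. Compactness

Fix an integer $N\ge2$ with $2N>p$, and let $P(z)=\prod_{j=1}^N(z^2+j^2)$. For a measure $\omega$ with $\|\omega\|:=\int d\omega/P<\infty$, put
$$S_\omega(z)=P(z)\int\frac{d\omega(x)}{P(x)(x-z)},\qquad\text{so that}\qquad |S_\omega(z)|\le\|\omega\|\frac{|P(z)|}{|y|}.$$
If $\omega_n\to\omega$ and $\|\omega_n\|$ is bounded, then $S_{\omega_n}\to S_\omega$ on $\mathbb C\setminus\mathbb R$. For $q$ as in (1),
$$q(z)-S_\mu(z)=c+\gamma z+\int\Big(\frac{P(x)-P(z)}{P(x)(x-z)}-\frac x{1+x^2}\Big)d\mu(x).$$
This is a real polynomial of degree less than $2N$, and its coefficient of $z^{2N-1}$ is $\|\mu\|$. Therefore
$$f_n=S_{\mu_n}-S_{\tilde\mu_n}+Q_n,$$
where $Q_n$ is a real polynomial of degree less than $2N$ whose coefficient of $z^{2N-1}$ is $\|\mu_n\|-\|\tilde\mu_n\|$.

At the $2N$ zeros of $P$ we have $|Q_n|=|f_n|\le1$, by Lemma 2(c). By Lagrange interpolation, the coefficients of $Q_n$ are bounded. The growth hypothesis bounds $\|\mu_n\|$, so $\|\tilde\mu_n\|$ is bounded too. Pass to a subsequence along which $Q_n\to Q$ and $\tilde\mu_n\to\tilde\nu$. Then
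$$f_n\to f:=S_\nu-S_{\tilde\nu}+Q,$$
and $f$ is tempered.

Each $\tilde\mu_n$ has mass $1$ at $0$, while $\nu(\{0\})=0$. Hence
$$\lim_{y\downarrow0}iyf(iy)=\tilde\nu(\{0\})\ge1,$$
so $f\not\equiv0$. Given $R$, choose $Y>R$ such that $f$ has no zero on the segment $[-R,R]+iY$. For large $n$, the bound $|\phi_n|^2\le1/(Y|f_n|)$ shows that $\phi_n$ is uniformly bounded on this segment. By Lemma 2(c), it is uniformly bounded on $[-R,R]+i[-Y,Y]$.

So, along a further subsequence, $\phi_n\to\phi$, where $\phi$ is real entire, has only real zeros, and satisfies $\phi(0)=1$. Put $B=z\phi$. Then $G_n\to G:=B^2f$. This is a nonzero Herglotz function, so $G(i)\ne0$.

It follows that $|m_n(i)|=\operatorname{Im}m_n(i)\le1/|G_n(i)|$ is bounded for large $n$. Consider the real entire functions
$$A_n=-m_nB_n\qquad\text{and}\qquad \hat D_n:=D_n+B_n(q_n-S_{\mu_n})=B_n(f_n-S_{\mu_n}).$$
By (H1) and the bounds above, both are uniformly $O(1/|y|)$ on bounded sets. By Lemma 1 and Montel's theorem we may assume that $A_n\to A$ and $\hat D_n\to D$. Then $K_n$ converges to the kernel (2) built from $A$ and $B$.

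At the zeros of $B_n$ we have $A_n\hat D_n=1$. Passing to the limit, with Hurwitz's theorem for the zeros, we obtain
$$f=S_\nu+\frac DB,\qquad A(0)=D(0)=1,\qquad AD=1\ \text{ at the zeros of }B. \tag{7}$$
Put $L=\phi'/\phi$ and $m=-A/B$. By Lemma 2, $-L$ and $m$ are Herglotz, and for $y>0$,
$$|G|\operatorname{Im}m\le1,\qquad |G(iy)|\le y\le|B(iy)|. \tag{8}$$

### Step 2. Growth of $\phi$

By (H5), $1/\phi^2=z^2f/G$ is tempered. So there are $c>0$ and an integer $l$ such that $|cz^l\phi(z)|\ge1$ for $y\ge1$. Hence $i\log(cz^l\phi(z))$ is a Herglotz function of $z-i$. Apply (H2) to this function, and then (H1) to $-L$. This gives a number $\kappa\ge0$ such that
$$L(iy)\to-i\kappa,\qquad L'(iy)\to0\qquad(y\to\infty). \tag{9}$$

### Step 3. Three applications of Liouville's theorem

Since $\nu$ is homogeneous of degree $\beta$, for $s>0$ we have
$$S_\nu(sz)=s^{\beta-1}\int\frac{P(sz)}{P(sx)}\,\frac{d\nu(x)}{x-z}.$$
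Differentiating at $s=1$ shows that
$$\Pi(z):=zS_\nu'+(1-\beta)S_\nu=\int\frac{zP'(z)P(x)-xP'(x)P(z)}{(x-z)P(x)^2}\,d\nu(x)$$
is a real polynomial.

**First application.** Let $E_1=-B^2\big(zf'+(1-\beta)f\big)$. Substituting $f=S_\nu+D/B$ and $f=G/(z\phi)^2$ in turn gives
$$E_1=-\Pi B^2+z(DB'-D'B)+(\beta-1)DB, \tag{10}$$
$$E_1=(2zL+\beta+1)G-zG'. \tag{11}$$
By (10), $E_1$ is real entire and $E_1=\beta z+O(z^2)$ at $0$. By (11) it is tempered, so it is a real polynomial.

By (9), (11) and (H2), $E_1(iy)/(iy)^2\to-2i\kappa\gamma$, where $\gamma$ is the linear coefficient of $G$. So $\deg E_1\le2$. The coefficient of $z^2$ is both real and purely imaginary, hence zero. Thus
$$E_1=\beta z,\qquad\text{that is,}\qquad (z^{1-\beta}f)'=-\frac\beta{z^{\beta+1}\phi^2}. \tag{12}$$

Let $x$ be a zero of $\phi$, so that $x\ne0$. Evaluating (10) and its derivative at $x$ gives
$$D(x)B'(x)=\beta,\qquad D(x)\big(xB''(x)+\beta B'(x)\big)=\beta.$$
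So the zero is simple. Using $B=z\phi$ and (7), we get
$$x\phi'(x)=\beta A(x),\qquad x\phi''(x)+(\beta+1)\phi'(x)=0. \tag{13}$$

**Second application.** By (13), the function
$$E_2=\frac{z\phi''+(\beta+1)\phi'}\phi=z(L'+L^2)+(\beta+1)L$$
is real entire. It is tempered, and $E_2(iy)/(iy)\to-\kappa^2$ by (9). So $E_2=-\kappa^2z-\lambda$ for some $\lambda\in\mathbb R$. In other words,
$$z\phi''+(\beta+1)\phi'+(\kappa^2z+\lambda)\phi=0. \tag{14}$$
Since $\phi(0)=1$, this equation determines the Taylor series of $\phi$ from $\kappa$ and $\lambda$.

**Third application.** By (13) and $A(0)=1$, the function
$$E_3=\frac{\beta\phi+z\phi'-\beta A}B=\frac\beta z+L+\beta m$$
is real entire. It is also tempered. By (11) and (12),
$$\frac\beta G=2L+\frac{\beta+1}z-\frac{G'}G,$$
which stays bounded as $z=iy\to i\infty$, by (9) and (H1). So $\operatorname{Im}m(iy)$ stays bounded by (8), and $m(iy)=o(y)$ by (H2). Hence $E_3$ is constant.

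Thus $A$ differs from $\phi+z\phi'/\beta$ by a constant multiple of $B$, which does not affect the kernel (2). It remains only to prove that $\phi=\Phi$.

### Step 4. The constants

On $\mathbb C_+$ put $\psi=Bf=BS_\nu+D=G/B$. By (7) and (8),
$$|\psi(iy)|\le1,\qquad \psi(iy)\to1\quad(y\downarrow0). \tag{15}$$
Equation (12) is the reduction-of-order formula for (14). It shows that $z^{-\beta}\psi=\phi\cdot z^{1-\beta}f$ also solves (14). In particular $\psi$ continues analytically across $\mathbb R\setminus\{0\}$.

At real $x$ with $B(x)\neq0$, equation (12) reads $B^2f'=-\beta+(\beta-1)B^2f/x$. This gives $\operatorname{Im}(\bar\psi\psi')=\beta\operatorname{Im}f$. By (7), Stieltjes inversion and continuity,
$$\operatorname{Im}\big(\overline{\psi(x)}\,\psi'(x)\big)=\pi\beta^2\sigma_\pm|x|^{\beta-1},\qquad\pm x>0. \tag{16}$$
We now determine $\psi$ from (15), and then let $|x|\to\infty$ in (16).

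**Case $\kappa>0$.** Put $\zeta=-2i\kappa z$ and $\alpha=\frac{\beta-1}2-\frac{i\lambda}{2\kappa}$. The solutions of (14) are $e^{-\zeta/2}u(\zeta)$, where $u$ solves Kummer's equation
$$\zeta u''+(\beta+1-\zeta)u'-(\alpha+1)u=0.$$
So $\phi=e^{-\zeta/2}M(\alpha+1,\beta+1,\zeta)$. By [DLMF, §§13.2, 13.7], this grows exponentially as $\zeta\to+\infty$. By the same source, the second solution $U=U(\alpha+1,\beta+1,\zeta)$ satisfies, in $\operatorname{Re}\zeta\ge0$,
$$\zeta^\beta U\to\frac{\Gamma(\beta)}{\Gamma(\alpha+1)}\quad(\zeta\to0),\qquad U\sim\zeta^{-\alpha-1},\quad \frac{U'}U\to0\quad(\zeta\to\infty).$$
So (15) forces
$$\psi=\frac{\Gamma(\alpha+1)}{\Gamma(\beta)}\,\zeta^\beta e^{-\zeta/2}U.$$
For $\pm x>0$ we have $\arg\zeta=\mp\pi/2$. Therefore, as $x\to\pm\infty$,
$$\frac{\psi'(x)}{\psi(x)}\to i\kappa,\qquad |\psi(x)|^2\sim\frac{|\Gamma(\alpha+1)|^2}{\Gamma(\beta)^2}\,(2\kappa|x|)^{\beta-1}e^{\mp\pi\operatorname{Im}\alpha}.$$
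Now (16) gives
$$\sigma_\pm=\frac{(2\kappa)^\beta|\Gamma(\alpha+1)|^2}{2\pi\Gamma(\beta+1)^2}\,e^{\mp\pi\operatorname{Im}\alpha}.$$
Both numbers are positive, and their quotient and product give (3). Hence $\phi=\Phi$.

**Case $\kappa=0$, $\lambda\ne0$.** Here $\phi={}_0F_1(\beta+1,-\lambda z)$. Put $\zeta=2\sqrt{-\lambda z}$, with $\operatorname{Re}\zeta>0$ on $\mathbb C_+$. The solutions of (14) are spanned by $\zeta^{-\beta}\mathsf I_\beta(\zeta)$ and $\zeta^{-\beta}\mathsf K_\beta(\zeta)$, where $\mathsf I_\beta,\mathsf K_\beta$ are the modified Bessel functions.

By [DLMF, §§10.30, 10.40], $\mathsf I_\beta$ grows exponentially on the rays $\arg\zeta=\pm\pi/4$, and in $\operatorname{Re}\zeta\ge0$,
$$2(\zeta/2)^\beta\mathsf K_\beta\to\Gamma(\beta)\quad(\zeta\to0),\qquad \mathsf K_\beta\sim-\mathsf K_\beta'\sim\sqrt{\frac\pi{2\zeta}}\,e^{-\zeta}\quad(\zeta\to\infty).$$
So (15) forces $\psi=2(\zeta/2)^\beta\mathsf K_\beta(\zeta)/\Gamma(\beta)$.

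Let $\pm$ be the sign of $\lambda$. For $\lambda x<0$ the function $\psi$ is real, so $\sigma_\mp=0$ by (16). As $\lambda x\to+\infty$,
$$\frac{\psi'(x)}{\psi(x)}\sim i\sqrt{\lambda/x},\qquad |\psi(x)|^2\sim\frac{\pi(\lambda x)^{\beta-1/2}}{\Gamma(\beta)^2}.$$
So (16) gives $\sigma_\pm=|\lambda|^\beta/\Gamma(\beta+1)^2$, which is (4). Again $\phi=\Phi$.

**Case $\kappa=\lambda=0$.** Then $\psi$ is a linear combination of $1$ and $z^\beta$, so $\psi\equiv1$ by (15). Now (16) gives $\sigma=(0,0)$, which is excluded.

This proves Theorem B. ∎

## 4. Theorem A: (i) implies (iii)

We begin with remarks that also serve in the next two sections. Translating $z$, we may assume that $\xi=0$.

The discs are nested and shrink to the finite point $q(z)$. So for $t$ near $b$ the disc at $z=i$ omits $\infty$. After the normalization of §2.2 this gives $B\not\equiv0$, and hence $K(t,z,0)=B(z)/z\not\equiv0$. Thus $(W(t,\cdot),q)$ is a Weyl pair for all $t$ near $b$. We consider only such $t$. Then $k(t)$ is positive, nondecreasing and continuous.

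A Weyl pair can be *rescaled by $(r,c)$*, where $r,c>0$. Replace $q(z)$ by $\frac crq(z/r)$, and $W(z)$ by $XW(z/r)X^{-1}$ with $X=\operatorname{diag}(\sqrt{c/r},\sqrt{r/c})$. The result is a Weyl pair with
$$\text{kernel }\ c^{-1}K(z/r,w/r)\qquad\text{and measure }\ c\,\mu(\cdot/r).$$

Finally, let $g$ be regularly varying of index $\beta>0$, and put $\mu_r=g(r)\mu(\cdot/r)$. Then the limits in (i) are equivalent to
$$\mu_r\to\nu_{\sigma,\beta}\qquad(r\to\infty). \tag{17}$$
Indeed, (i) gives $\mu_r([0,s))=\frac{g(r)}{g(r/s)}\mu_{r/s}([0,1))\to\sigma_+s^\beta$, and likewise on the left. The converse holds because $\nu_{\sigma,\beta}$ has no atoms.

Now assume (i), and let $h$ be an asymptotic inverse of $g$.

**The diagonal diverges.** Since $g\to\infty$, we have $\mu(\{0\})=0$. By (6) and (H3), $y\operatorname{Im}\tilde q_t(iy)\ge1/k(t)$. Let $t\to b$, so that $\tilde q_t(iy)\to q(iy)$, and then let $y\downarrow0$. We get $\lim_{t\to b}1/k(t)\le\mu(\{0\})=0$. So $k(t)\to\infty$.

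**Polynomial growth.** Let $V(s)=\mu((-s,s))$. By (i), $V>0$ and $V(2s)/V(s)\to2^\beta$ as $s\downarrow0$. So there is $p\ge2$ with $V(2s)\le2^pV(s)$ for all $s\le1$. Let $s\le1\le R$.

* If $Rs\le1$, iteration gives $V(Rs)\le(2R)^pV(s)$. In particular $s^p\le2^pV(s)/V(1)$.
* If $Rs>1$, then (1) gives $V(Rs)\le c(Rs)^2\le cR^ps^p$.

In both cases $V(Rs)\le c'R^pV(s)$. Since $g(r)V(1/r)$ is bounded for large $r$, we get $\mu_r((-R,R))\le c''R^p$ for all $R\ge1$ and all large $r$.

**Conclusion.** Let $t_n\to b$, $c_n=k(t_n)$ and $r_n=h(c_n)$. Then $r_n\to\infty$ and $c_n\sim g(r_n)$. For large $n$, the pairs $(W(t_n,\cdot),q)$ rescaled by $(r_n,c_n)$ satisfy the hypotheses of Theorem B. This gives (iii) with $K_\infty=K_{\sigma,\beta}$. The limit is not constant, because $K_{\sigma,\beta}(\cdot,0)=\Phi$ solves (14) with $(\kappa,\lambda)\ne(0,0)$. ∎

## 5. Theorem A: (iii) implies (i)

Assume (iii). Let $g$ be an asymptotic inverse of $h$, let $\beta=1/\rho$, and put $\mu_r=g(r)\mu(\cdot/r)$.

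**The diagonal diverges.** If $k(t)$ stayed bounded as $t\to b$, so would $h(k(t))$. Evaluating (iii) at $z=w=ih(k(t))$ would then show that $K(t,i,i)$ stays bounded. By Lemma 2(a), this contradicts the limit point assumption. So $k(t)\to\infty$.

For $s>0$ and large $r$, choose $t$ with $k(t)=s^\beta g(r)$. Rescale $(W(t,\cdot),q)$ by $(r,g(r))$, and call the result $(W_r^s,q_r)$. The function $q_r$ does not depend on $s$, and its measure is $\mu_r$.

As $r\to\infty$ we have $t\to b$ and $h(k(t))/r\to s$. So by (iii) the kernels satisfy
$$K_r^s(z,w)\to K^s(z,w):=s^\beta K_\infty(sz,sw).$$
For $s<s'$, the kernel $K^{s'}-K^s$ is positive. In particular, taking $\varepsilon$ small,
$$K^s(x,x)\ge\varepsilon^\beta K_\infty(\varepsilon x,\varepsilon x)>0\qquad(x\in\mathbb R). \tag{18}$$

**The quadrature measures converge.** The atoms of $\tilde\mu^s_r$ are the zeros of $zK_r^s(z,0)$, which are real and simple. By (2), two distinct atoms $x,x'$ satisfy $K_r^s(x,x')=0$. By (18), they cannot tend to the same point as $r\to\infty$. So by Hurwitz's theorem and (6), $\tilde\mu^s_r$ converges to $\sum\delta_x/K^s(x,x)$, summed over the zeros of $zK^s(z,0)$.

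**The measures $\mu_r$ converge.** Put $\phi_r=K_r^1(\cdot,0)$ and $\phi=K_\infty(\cdot,0)$, so that $\phi_r\to\phi$. For $s>1$ let
$$F_r(z)=\int\frac{\phi_r^2\,d\mu_r}{x-z},\qquad F_r^s(z)=\int\frac{\phi_r^2\,d\tilde\mu_r^s}{x-z}.$$
The discs are nested, so $(W_r^1,\tilde q_r^s)$ is a Weyl pair. Apply Lemma 2(d) to it and to $(W_r^1,q_r)$, and subtract. Then apply Lemma 2(c) to $(W_r^s,q_r)$. This gives
$$|F_r(iy)-F_r^s(iy)|=|\phi_r(iy)|^2\,|q_r(iy)-\tilde q_r^s(iy)|\le\frac{|\phi_r(iy)|^2}{s^\beta y}.$$

The measures $\phi_r^2\tilde\mu_r^s$ converge and have mass at most $1$, so $F_r^s(iy)$ converges as $r\to\infty$. Since $s$ can be arbitrarily large, $F_r(iy)$ satisfies the Cauchy criterion for every $y>0$.

The measures $\phi_r^2\mu_r$ also have mass at most $1$, and a finite measure is determined by its Cauchy transform on the imaginary axis. So $\phi_r^2\mu_r$ converges. Since $\phi(0)=1$, it follows that $\int u\,d\mu_r$ converges for every continuous $u$ supported in a fixed small neighbourhood of $0$. Now use the identity
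$$\int u(x)\,d\mu_r(x)=\frac{g(r)}{g(r/s)}\int u(sx)\,d\mu_{r/s}(x).$$
Taking $s$ large extends the convergence to all $u\in C_c(\mathbb R)$. The same identity shows that the limit $\nu$ satisfies $\nu(sE)=s^\beta\nu(E)$ for all $s>0$. So either $\nu=\nu_{\sigma,\beta}$ for some $\sigma\neq(0,0)$, or $\nu=0$.

**The limit is not zero.** Suppose that $\nu=0$. Then $F_r\to0$, so the function $G_r=z+z^2F_r$ of the pair $(W_r^1,q_r)$ tends to $z$. By (5) and Lemma 2(b), for $z\in\mathbb C_+$,
$$K_\infty(z,z)\le\lim_{r\to\infty}\frac{|z\phi_r(z)|^2}y\cdot\frac{\operatorname{Im}G_r(z)}{|G_r(z)|^2}=|\phi(z)|^2.$$
By the Cauchy–Schwarz inequality, equality holds.

For $s<1$, consider the $2\times2$ matrix of the positive kernel $K^1-K^s$ at the points $0$ and $z$. Its determinant is
$$(1-s^\beta)\big(|\phi(z)|^2-s^\beta|\phi(sz)|^2\big)-|\phi(z)-s^\beta\phi(sz)|^2=-s^\beta|\phi(z)-\phi(sz)|^2.$$
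This must be nonnegative, so $\phi(z)=\phi(sz)$. Letting $s\to0$ gives $\phi\equiv1$, and hence $K_\infty(z,z)=1$ on $\mathbb C_+$. Since $K_\infty$ is analytic in $z$ and $\bar w$, this forces $K_\infty\equiv1$, contrary to (iii).

So (17) holds, which is (i). Section 4 then identifies $K_\infty$ as $K_{\sigma,\beta}$. ∎

## 6. Theorem A: (i) is equivalent to (ii)

This equivalence is essentially due to Mattila [Ma]. We include a direct proof. Let $u(x)=\max(1-|x|,0)$.

**(i)⇒(ii).** By (17), $\nu_{\sigma,\beta}$ is a tangent measure. Suppose that $c_n\mu(\cdot/r_n)=(c_n/g(r_n))\,\mu_{r_n}$ converges. Testing against $u$ shows that $c_n/g(r_n)$ converges. So the limit is a multiple of $\nu_{\sigma,\beta}$.

**(ii)⇒(i).** Let $\nu=\lim c_n\mu(\cdot/r_n)$ be a tangent measure. Its dilates are tangent measures too, so $\nu(s\,\cdot)=c(s)\nu$ for all $s>0$. The function $c(s)$ is multiplicative and nondecreasing, so $c(s)=s^\beta$ with $\beta\ge0$. If $\beta=0$, then $\nu$ is a multiple of $\delta_0$. Hence $\beta>0$ and $\nu=\nu_{\sigma,\beta}$ for some $\sigma$. Normalize $\nu$ so that $\int u\,d\nu=1$.

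Since a tangent measure exists, $0\in\operatorname{supp}\mu$. So
$$g(r)=\Big(\int u(rx)\,d\mu(x)\Big)^{-1}$$
is finite, continuous and nondecreasing. With $\mu_r=g(r)\mu(\cdot/r)$ we have
$$\int u(x/s)\,d\mu_r(x)=\frac{g(r)}{g(r/s)}. \tag{19}$$
In particular $\int u\,d\mu_r=1$. So $\mu_{r_n}\to\nu$, and by uniqueness $\nu$ is the only limit point of $\mu_r$ as $r\to\infty$.

By (19), $g(sr_n)/g(r_n)\to s^\beta$. By monotonicity, this convergence is locally uniform in $s>0$. Put $d(r)=g(r)/g(r/2)$. Then $d(sr_n)\to2^\beta$ locally uniformly in $s$.

We claim that $d(r)<\Lambda:=2^\beta+1$ for all large $r$. If not, then for large $n$ there is a first $r_n'>r_n$ with $d(r_n')=\Lambda$, and necessarily $r_n'/r_n\to\infty$. For each fixed $j$ and all large $n$, (19) gives
$$\int u(2^{-j}x)\,d\mu_{r_n'}(x)=\prod_{i=0}^{j-1}d(2^{-i}r_n')\le\Lambda^j.$$
So the sequence $\mu_{r_n'}$ is precompact, and therefore converges to $\nu$. Then $d(r_n')\to2^\beta$, a contradiction. This proves the claim.

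By the claim and the same product bound, $\mu_r$ is precompact as $r\to\infty$. Hence $\mu_r\to\nu$. By (19), $g$ is regularly varying of index $\beta$. So (17) holds, and the proof of Theorem A is complete. ∎
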